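\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cha}{char}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
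\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mf}{\mathcal M_{\mathrm{filt}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[Pairs of $1$-spherical objects]{Pairs of $1$-spherical objects over an arbitrary base, their orders, and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk identified the moduli of $A_\infty$-structures on a pair of $1$-spherical objects, with an $n$-dimensional space of morphisms between them, with moduli of filtered algebras. His theorem covers $n\ge3$ and an open locus for $n=2$. We prove an equivalence of algebraic stacks over $\Z$ for all $n$ and all nonzero values of the matrix $g$ encoding the double products. We show that the stacky curves in his description by orders are always ordinary curves, of arithmetic genus at most one when both objects are spherical. For $n\ge2$, over an algebraically closed field, all $A_\infty$-structures with given $g$ turn out to be formal exactly when $S^2g$ has a cyclic vector.
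\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Main results}

Consider two $1$-spherical objects $X,Y$ of an $A_\infty$-category, with $\Hom^*(X,Y)$ of dimension $n$ and in degree $0$. The basic example is a simple bundle of rank $n$ on an elliptic curve together with a point. Polishchuk \cite{P} showed that such pairs are governed by filtered algebras and, over a field, by orders on curves that may have a stacky point. We remove the restrictions in his correspondence, show that the stacky point never occurs, and find exactly when a pair is determined by its double products.

Fix $n\ge1$, and let $\PP=\PP^{n^2-1}_\Z$ be the projective space of nonzero $n\times n$ matrices. For a commutative ring $R$ put $V=R^n$. An $R$-point of $\PP$ is given by an invertible module $\cL$ and an element $g\in\End(V)\ot\cL$ such that $a\mapsto\tr(ga)$ maps $\End(V)$ onto $\cL$. The point is determined by the kernel $g^\perp$ of this map.

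\begin{defi}
The graded category $\cS_g$ has two objects $X,Y$. Besides the multiples of the identities, its morphisms are
$$\Hom^0(X,Y)=V^\vee,\quad \Hom^1(Y,X)=V,\quad \Hom^1(X,X)=\cL,\quad \Hom^1(Y,Y)=R\xi,$$
with $\varphi\circ v=\varphi(v)\xi$ and $v\circ\varphi=\varphi(gv)$ for $v\in V$, $\varphi\in V^\vee$. The graded algebra $\cE_g$ is
$$\cE_g=R\oplus g^\perp z\oplus z^2\End(V)[z]\ \subset\ \End(V)[z],\qquad \deg z=1 .$$
\end{defi}

Our $V$ and $g$ are the duals of those in \cite{P}, which lets us avoid opposite algebras. The object $Y$ is always $1$-spherical, and $X$ is $1$-spherical exactly when $g$ is invertible.

We compare two groupoids. The objects of $\cM_\infty(R,g)$ are the minimal $A_\infty$-structures on $\cS_g$ extending its composition. The morphisms are gauge equivalences, taken up to isomorphism of $A_\infty$-functors. The objects of $\Mf(R,g)$ are filtered $R$-algebras $A=\bigcup_{i\ge0}F_iA$ with an isomorphism $\gr A\simeq\cE_g$. The morphisms are filtered isomorphisms inducing the identity of $\cE_g$.

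Theorem A of \cite{P} gives a bijection between the isomorphism classes in these groupoids, and represents them by an affine scheme, when $g$ is invertible and either $n\ge3$, or $n=2$ and $\tr(g)$ is invertible. As explained there, the case $n=1$ over $\Z[1/6]$ follows from the work of Lekili and Perutz \cite{LPe}, and the structures with $n=2$, $g=\id$ over $\mathbb C$ were described by Seidel \cite{Se}.

Define a closed subset $\Sigma\subset\PP$ as follows. For $n=1$ it consists of the primes $2$ and $3$. For $n=2$ it is the single point $g=\id$ in characteristic $2$. For $n\ge3$ it is empty.

\begin{thmA}
Let $n\ge1$.

\noindent (i) For every commutative ring $R$ and every $g\in\PP(R)$ there is an equivalence of groupoids
$$\Phi:\cM_\infty(R,g)\longrightarrow\Mf(R,g),$$
compatible with base change.

\noindent (ii) These groupoids form an algebraic stack of finite type over $\PP$, with affine diagonal. Its restriction to $\PP\setminus\Sigma$ is a scheme, affine over $\PP\setminus\Sigma$. Over an open subset that meets $\Sigma$ it is not an algebraic space.
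\end{thmA}

For invertible $g$ and $n\ge 2$, the representability of the $A_\infty$-side away from $\Sigma$ is \cite[Thm.~1.1.3]{P}.

Now let $R=k$ be a field and $n\ge2$. Theorem B of \cite{P} describes the objects of $\Mf(k,g)$ by orders $\cA$ with center $\cO_C$, where $C$ is a proper integral curve with a smooth marked point $p\simeq B\mu_d$. Whether $d>1$ can occur is left open there. When $g$ is invertible, the order is \emph{spherical}: it carries a functional $\tau:\cA\to\omega_C$ for which the pairing $\tau(ab)$ is perfect. If $k$ is algebraically closed, then $\tau(a)=\tr(\gamma a)$ for a matrix $\gamma$ of rational differentials. For a point $x$ of the normalization $\wt C$ we put
$$e_x=-\tfrac1n\ord_x(\det\gamma).$$

\begin{thmB}
Let $k$ be a field, $n\ge2$ and $g\ne0$. Let $\cC\in\cM_\infty(k,g)$, and let $(C,p,\cA)$ correspond to $\Phi(\cC)$.

\noindent (i) One has $d=1$, so $C$ is an ordinary projective curve. The split-closed triangulated envelope of $\cC$ is equivalent to $\Perf(\cA^{op})$, with $X$ going to $\cA$ and $Y$ to the simple module supported at $p$.

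\noindent (ii) If $g$ is invertible, then $C$ is $\PP^1$ or a Weierstrass cubic. It is a cubic if moreover $\tr(g)\neq0$.

\noindent (iii) Let $g$ be invertible and $k$ algebraically closed. Then either $C$ is elliptic and $\cA$ is the endomorphism sheaf of a simple bundle, or $\wt C=\PP^1$ and the nonzero numbers $e_x$ form one of the collections
$$(\tfrac12,\tfrac12,\tfrac12,\tfrac12),\quad(\tfrac23,\tfrac23,\tfrac23),\quad(\tfrac12,\tfrac34,\tfrac34),\quad(\tfrac12,\tfrac23,\tfrac56),$$
$$(1,1),\quad(\tfrac12,\tfrac12,1),\quad(2),\quad(1-\tfrac1r,1+\tfrac1r)\ \ (r\ge2).$$
The order is hereditary at the points with $e_x<1$. The characteristic polynomial of $g$ is a polynomial in $T^m$, where $m$ is the least common denominator of the $e_x$.
\end{thmB}

The first four collections are the tubular types. They appear, together with elliptic curves, in van Roosmalen's classification of hereditary fractionally Calabi--Yau categories \cite{vR}. The cases with $m=1$ parallel the Belavin--Drinfeld trichotomy. For sheaves of algebras with a symmetric pairing in characteristic zero, this connection is studied in \cite{P3,Ab}. The genus bound fails for singular $g$ (Example~\ref{genus2-ex}).

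Our last result says over which $g$ the moduli space has more than one point. We call an operator \emph{cyclic} if it has a cyclic vector. Over an algebraically closed field this means that all its eigenspaces are lines.

\begin{thmC}
Let $k$ be an algebraically closed field, $n\ge2$ and $g\neq0$. Then every minimal $A_\infty$-structure on $\cS_g$ is gauge equivalent to the one with $m_i=0$ for all $i>2$ if and only if the operator $S^2g$ on $S^2V$ is cyclic.
\end{thmC}

For diagonalizable $g$ the condition says that the products $\lambda_i\lambda_j$, $i\le j$, of the eigenvalues are pairwise distinct. Thus a pair of $1$-spherical objects with generic $g$ is formal. For $n=2$, $\cha k\ne2$ and invertible $g$, nonformal structures exist exactly when $g$ is scalar or $\tr(g)=0$. So, apart from the case treated by Seidel, they all lie over the locus omitted in \cite[Thm.~A]{P}. Theorem C concerns points over fields, and we make no claim about nilpotents in the fibers.

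\subsection{Organization of the paper}

In Section~\ref{filt-sec} we embed our filtered algebras in $\End(V)((t))$ and study their moduli stack. This embedding is a matrix version of the Krichever map, which is used for moduli of curves in \cite{P2}.

Section~\ref{ainf-sec} contains the main construction. To an $A_\infty$-structure we attach two infinite twisted complexes $J$ and $I$, all morphisms between which have degree $0$. The objects $X$ and $Y$ are two-term complexes in $J$ and $I$, so the higher products are determined by an ordinary triangular algebra. This replaces the Hochschild cohomology computations and the noncommutative projective geometry in \cite{P}. The model for $J\oplus I$ is the large tilting sheaf formed by a localization and a Pr\"ufer sheaf; see \cite{AK}.

Section~\ref{order-sec} deals with the center and the local structure of the orders. In Section~\ref{def-sec} we decide when $\cE_g$ has nontrivial filtered deformations. The three theorems are deduced in Section~\ref{proof-sec}.

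\medskip\noindent\emph{Conventions.} All $A_\infty$-categories and functors are strictly unital. A gauge equivalence is an $A_\infty$-functor $f$ which is the identity on objects and has $f_1=\id$. We write $\hom$ for morphism complexes, $\Hom^*$ for their cohomology, and $\Tw$ for finite twisted complexes. A functor is \emph{quasi-fully faithful} if it induces quasi-isomorphisms on the complexes $\hom$. Elements of $V$ are columns and elements of $V^\vee$ are rows. The \emph{symbol} of $a\in F_iA$ is its class in $\gr_iA$.

\section{A moduli stack of filtered algebras}\label{filt-sec}

\subsection{Embedding into matrix Laurent series}

Set $\cH=\End(V)((t))$, $\cH_+=\End(V)[[t]]$ and $F_i\cH=t^{-i}\cH_+$. Then $\gr\cH=\End(V)[z^{\pm1}]$, where $z$ is the symbol of $t^{-1}$. We call a subalgebra $A\subset\cH$ \emph{admissible} (for $g$) if $\gr A=\cE_g$ for the induced filtration. Equivalently, $A\cap\cH_+=R$, and the map $a\mapsto at^{-1}$ induces an isomorphism
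\begin{equation}\label{adm-eq}
\cL=\End(V)/g^\perp\xrightarrow{\ \sim\ }\cH/(A+\cH_+).
\end{equation}

\begin{lem}\label{micro-lem}
Every object of $\Mf(R,g)$ is isomorphic to an admissible subalgebra. Every morphism between admissible subalgebras has the form $a\mapsto u\sigma(a)u^{-1}$, where $u\in1+t\cH_+$ and $\sigma$ is a substitution with $\sigma(t)\in t+t^2R[[t]]$.
\end{lem}

\begin{proof}
We use microlocalization, as in \cite{AVV}. Let $\cR$ be the Rees algebra of $A$, with its central element $h$ of degree $1$. Let $f\in\cR_2$ lift $z^2$. In $\cR/h^j$ the element $f$ is not a zero divisor, and $\ad(f)^j=0$ because $z^2$ is central in $\cE_g$. So the powers of $f$ form an Ore set.

Let $\wh\cR$ be the degreewise inverse limit of the graded rings $(\cR/h^j)[f^{-1}]$. By exactness of localization, $h$ is not a zero divisor in $\wh\cR$, and $\wh\cR/h=\cE_g[z^{-2}]$. Thus $\wh\cR$ is the Rees algebra of a complete $\Z$-filtered algebra $\wh A\supset A$ with $\gr\wh A=\End(V)[z^{\pm1}]$. Every other lift of $z^2$ is invertible in $(\cR/h^j)[f^{-1}]$, so $\wh A$ is functorial in $A$. If $A$ is admissible, then $f$ is invertible in $\cH$. The resulting map $\wh A\to\cH$ is an isomorphism, since it is one on $\gr$.

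By completeness, the matrix units of $\gr_0\wh A=\End(V)$ lift to matrix units in $F_0\wh A$. Hence $\wh A=\End(V)\ot B$, where $B$ is complete and $\gr B=R[z^{\pm1}]$. Any lift $t$ of $z^{-1}$ gives $B=R((t))$. This proves the first assertion.

A morphism of admissible subalgebras extends to a filtered automorphism $\theta$ of $\cH$ which is the identity on $\gr\cH$. The element $u=\sum_i\theta(e_{i1})e_{1i}$ lies in $1+t\cH_+$ and satisfies $ue_{ij}=\theta(e_{ij})u$. So $\Ad(u^{-1})\theta$ fixes the matrix units, and comes from a filtered automorphism $\sigma$ of their centralizer $R((t))$.
\end{proof}

\subsection{Derivations of $\cE_g$}

The next lemma completes \cite[Prop.~2.3.2]{P}.

\begin{lem}\label{der-lem}
Let $k$ be a field and $g\in\PP(k)$. Then $\cE_g$ has a nonzero derivation of negative degree if and only if $g$ lies in $\Sigma$.
\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. A derivation of degree $-d<0$ extends to the localization $\End(V)[z^{\pm1}]$, so it has the form
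$$D=\ad(az^{-d})+sz^{1-d}\partial_z,\qquad a\in\End(V),\ s\in k.$$
For $n=1$ we need $2sz^{2-d}$ and $3sz^{3-d}$ to lie in $k[z^2,z^3]$. With $s\ne0$, this is possible for some $d$ exactly in characteristics $2$ and $3$.

Let $n\ge2$ and $D\neq0$. The operator $T=\ad(a)+s$ on $\End(V)$ maps $g^\perp$ to $k\cdot1$ if $d=1$, and to $0$ if $d>1$. So its rank is at most $2$, and at most $1$ if $d>1$. In particular $a$ is not scalar, and in a suitable basis $a_{1n}=1$. By conjugating with diagonal matrices and rescaling, we can degenerate $(a,s)$ to $(e_{1n},0)$. Hence $T$ has rank at least that of $\ad(e_{1n})$, which is $2n-2$. It follows that $n=2$, $d=1$, the rank of $T$ is $2$, and $T(g^\perp)=k\cdot1$.

If $s=0$, then $1=[a,x]$ for some $x$, so $\tr(1)=\tr(a)=0$. If $s\ne0$, then $-s$ is a multiple eigenvalue of $\ad(a)$. The eigenvalues of $\ad(a)$ are $0,0,\pm(\alpha-\beta)$, where $\alpha,\beta$ are those of $a$. In both cases $\cha k=2$ and $s=\tr(a)$. The polarized Cayley--Hamilton identity now gives
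$$T(x)=ax+xa+\tr(a)x\equiv\tr(x)a\pmod{k\cdot1}.$$
So the trace vanishes on $g^\perp$, and $g$ is scalar. Conversely, for $g=\id$ in characteristic $2$ this formula shows that $\ad(az^{-1})+\tr(a)\partial_z$ preserves $\cE_g$, as observed in \cite[Sec.~2.3]{P}.
\end{proof}

\subsection{Representability}

\begin{prop}\label{stack-prop}
The assertions of Theorem A(ii) hold for $\Mf$.
\end{prop}

\begin{proof}
Filtered algebras satisfy flat descent, so $\Mf$ is a stack. We work over a standard chart $\Spec R_0\subset\PP$, on which $g^\perp$ is free. The algebra $\cE=\cE_g$ is a finite module over its central subring $R_0[z^2]$, so it is finitely presented. Choose homogeneous generators $x_i$ of degrees $d_i>0$ and homogeneous relations $r_j$ of degrees $l_j$, finitely many of each. Choose also homogeneous noncommutative polynomials $b_\nu$ whose values form a basis of $\cE$.

A \emph{frame} of $A$ is a choice of lifts $\wt x_i\in F_{d_i}A$ of the $x_i$. Given a frame, the elements $b_\nu(\wt x)$ form a basis of $A$, and $A$ has defining relations
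\begin{equation}\label{rel-eq}
r_j(\wt x)=\sum_{\deg b_\nu<l_j}c_{j\nu}b_\nu(\wt x).
\end{equation}
Conversely, for any constants $c_{j\nu}$ the algebra with these relations is spanned by the $b_\nu(\wt x)$. It is a framed object of $\Mf$ exactly when they are linearly independent. This is a closed condition: all coefficients of all linear relations among them in the universal such algebra must vanish. So framed algebras are represented by an affine scheme $W$ of finite type over $R_0$.

The frames of $A$ form a torsor under the vector bundle $\bigoplus_iF_{d_i-1}A$. Hence $W\to\Mf$ is affine, smooth and surjective. Isomorphisms from a framed algebra to $A$ form a closed subscheme of the scheme of frames of $A$. Thus $\Mf$ is algebraic, of finite type, with affine diagonal.

Next, shrink $\Spec R_0$ so that it misses $\Sigma$. We normalize frames, as is done for quadratic algebras in \cite[Sec.~6.2]{P}. For $d\ge1$ put
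$$M_d=\bigoplus_i\cE_{d_i-d},\qquad N_d=\bigoplus_j\cE_{l_j-d}.$$
The terms of \eqref{rel-eq} with $\deg b_\nu=l_j-d$ define $c^{(d)}\in N_d\ot R$. An element $\varepsilon\in M_d$ defines a derivation $x_i\mapsto\varepsilon_i$ from the free algebra to $\cE$. Evaluating it on the $r_j$ gives a map $\nabla_d:M_d\to N_d$. Over each residue field, the kernel of $\nabla_d$ is the space of derivations of $\cE$ of degree $-d$, which is zero by Lemma~\ref{der-lem}. So $\nabla_d$ is split injective. Fix a complement $N'_d$ to its image.

Change a frame by elements of $F_{d_i-d}A$ with symbols $\varepsilon_i$. This does not affect $c^{(d')}$ for $d'<d$, and it adds $\nabla_d\varepsilon$ to $c^{(d)}$. By induction on $d$, every $A$ has a unique frame with $c^{(d)}\in N'_d\ot R$ for all $d$. Hence $\Mf$ is isomorphic to a closed subscheme of $W$.

Finally, at a point of $\Sigma$ a nonzero derivation $D$ of negative degree gives a nontrivial automorphism $1+\epsilon D$ of the object $\cE_g$ over the dual numbers.
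\end{proof}

\section{$A_\infty$-structures and algebras of Laurent series}\label{ainf-sec}

Throughout this section $R$ and $g\in\PP(R)$ are arbitrary.

\subsection{Background on $A_\infty$-functors}

We refer to \cite{Ke} for twisted complexes and homological perturbation, and to \cite{Ly,COS} for $A_\infty$-functors over a ring. Functors and their isomorphisms extend to twisted complexes, and the extension of a quasi-fully faithful functor is quasi-fully faithful. We need the following standard lifting property.

\begin{lem}\label{lift-lem}
Let $\cC\in\cM_\infty(R,g)$, and let $G:\cC\to\cT$ and $F:\cD\to\cT$ be $A_\infty$-functors, with $F$ quasi-fully faithful. For $a\in\{X,Y\}$, suppose given $d_a\in\cD$ and an isomorphism $F(d_a)\simeq G(a)$ in $H^0\cT$. Then there is a functor $G':\cC\to\cD$ with $G'(a)=d_a$ such that these isomorphisms extend to an isomorphism $FG'\simeq G$.
\end{lem}

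\begin{proof}
Construct $G'$ and a natural transformation $FG'\to G$ by induction on the number $i$ of arguments. Let $\overline\cC$ be the quotient of $\cC$ by the identities. The errors in the two equations with $i$ arguments form a cocycle on $\overline\cC^{\ot i}$ with values in the cones of the maps $\hom(d_a,d_b)\to\hom(Fd_a,Gb)$. These cones are acyclic, and $\overline\cC$ is projective with zero differential. So the errors are removed by a choice of the $i$th components. A natural transformation whose leading terms are invertible in cohomology is invertible \cite[Sec.~7]{Ly}.
\end{proof}

\subsection{The pair associated with an admissible algebra}\label{model-sec}

Let $A$ be an $R$-algebra with a homomorphism to $\cH$. Define an $R$-linear category $\Lambda(A)$ with two objects $J,I$ by
$$\End(J)=A,\quad \End(I)=R[[t]],\quad \Hom(J,I)=V^\vee((t)),\quad \Hom(I,J)=0.$$
Note that $\Hom(J,V\ot I)=\cH$ and $\End(V\ot I)=\cH_+$. Let $\cD(A)=\Tw\Lambda(A)$ be the dg category of bounded complexes of finite sums of $J$ and $I$. Consider its objects
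$$X_A=[J\xrightarrow{\ 1\ }V\ot I],\qquad Y_A=[I\xrightarrow{\ t\ }I],$$
placed in degrees $0$ and $1$. We write a chain map between two such complexes as the pair of its components.

One reads off the following.
\begin{itemize}
\item $\Hom^*(Y_A,Y_A)=R\oplus R\xi$, where $\xi$ is the identity map from the term of degree $0$ to the term of degree $1$.
\item $\Hom^*(Y_A,X_A)=V[[t]]/tV[[t]]=V$, in degree $1$.
\item $\Hom^*(X_A,Y_A)=V^\vee$, in degree $0$. The chain maps are the pairs $(t^{-1}\varphi,\varphi)$ with $\varphi\in V^\vee[[t]]$, and the class of such a pair is $\varphi(0)$.
\item $\hom(X_A,X_A)=[A\oplus\cH_+\to\cH]$, where the differential is the difference map.
\end{itemize}
Moreover, $\varphi\circ v=\varphi(v)\xi$, and $v\circ\varphi$ is the class of $v\varphi\,t^{-1}\in\cH$. If $A$ is admissible, then by \eqref{adm-eq} the cohomology category on $X_A,Y_A$ is $\cS_g$. In this case each $\hom$ complex is the sum of its cohomology and a contractible complex. Homological perturbation therefore gives an object $\cC_A\in\cM_\infty(R,g)$, with a functor $\cC_A\to\cD(A)$ inducing the identity of $\cS_g$.

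\begin{lem}\label{change-lem}
Let $u\in\cH_+^*$, $c\in R[[t]]^*$, $\sigma(t)=ct$ and $\theta(a)=u\sigma(a)u^{-1}$. Let $A^\theta$ denote $A$ with its map to $\cH$ composed with $\theta$. Then there is an isomorphism $\cD(A)\to\cD(A^\theta)$ which is the identity on $\End(J)$ and takes $X_A,Y_A$ to complexes isomorphic to $X_{A^\theta},Y_{A^\theta}$. It acts on $V$ by $u(0)$ and multiplies $\xi$ by $c(0)^{-1}$.
\end{lem}

\begin{proof}
Act on $\End(I)$ by $\sigma$ and on $\Hom(J,I)$ by $\varphi\mapsto\sigma(\varphi)u^{-1}$. The differentials of $X_A$ and $Y_A$ become $u^{-1}$ and $ct$. The required isomorphisms of complexes are $(1,u)$ and $(1,c^{-1})$.
\end{proof}

\subsection{The filtered algebra associated with a pair}\label{tower-sec}

We recast the construction of \cite[Sec.~2.4]{P}, which iterates the spherical twist along $Y$. Let $X,Y$ be objects of an $R$-linear triangulated category, and suppose the graded category they span is identified with $\cS_g$. A \emph{tower} is a sequence of exact triangles
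$$X_{i-1}\to X_i\xrightarrow{\ \pi_i\ }V\ot Y\xrightarrow{\ \varepsilon_i\ }X_{i-1}[1],\qquad i\ge1,\quad X_0=X,$$
in which $\varepsilon_1$ is the evaluation map and $\pi_i[1]\circ\varepsilon_{i+1}=\id\ot\xi$.

Apply $\Hom^*(Y,-)$ and use induction on $i$. We find that $\Hom^*(Y,X_i)$ sits in degree $1$, and that $\pi_i$ identifies it with $V\xi$. So $\varepsilon_{i+1}$ exists and is unique. Since $\Hom^0(Y,X_i)=0$, a morphism $X_j\to X_i$ is determined by its restriction to $X$. Thus a tower exists, and it is unique up to a unique isomorphism which is the identity on $X$.

For admissible $A$, the tower of $(X_A,Y_A)$ is
$$X_i=[J\xrightarrow{\ t^i\ }V\ot I].$$
The map $X_{i-1}\to X_i$ is $(1,t)$, the map $\pi_i$ is $(t^{i-1},1)$, and $\varepsilon_i$ is the identity of $V\ot I$. These are the octahedral triangles for the compositions $t\circ t^{i-1}$. (We fix the sign of connecting morphisms so that they are exact. The other convention replaces $z$ by $-z$.) We have
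\begin{equation}\label{tower-eq}
\Hom(X_j,X_{i+j})=\{(a,t^ia)\mid a\in A\cap t^{-i}\cH_+\}=F_iA,
\end{equation}
and for $j=0$ the composition with $\pi_i$ is the symbol of $a$.

For $\cC\in\cM_\infty(R,g)$, take the tower in $H^0\Tw\cC$ and set
$$F_i\Phi(\cC)=\Hom(X,X_i).$$
The symbol of $a\in F_i\Phi(\cC)$, $i\geq 1$, is $\pi_i\circ a\in\End(V)$. For $b\in F_j\Phi(\cC)$, the product $ab$ is the composition of $b$ with the extension $X_j\to X_{i+j}$ of $a$. By \eqref{tower-eq} and Proposition~\ref{real-prop} below, this extension exists, and $\Phi(\cC)$ is an object of $\Mf(R,g)$. Formula \eqref{tower-eq} also shows that
\begin{equation}\label{PhiCA-eq}
\Phi(\cC_A)\simeq A .
\end{equation}

\subsection{Two infinite twisted complexes}

Fix $\cC\in\cM_\infty(R,g)$. We enlarge it to an $A_\infty$-category $\wh\cC$. An object is a pair $(U_X\ot X\oplus U_Y\ot Y,\delta)$, where $U_X,U_Y$ are free $R$-modules of any rank. The morphism spaces are
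$$\bigoplus_{a,b\in\{X,Y\}}\Hom_R(U_a,U'_b)\ot\hom_\cC(a,b).$$
The endomorphism $\delta$ has degree $1$ and strictly lowers some exhaustive filtration $0=U_0\subset U_1\subset\cdots$ of $U_X\oplus U_Y$. There is no Maurer--Cartan equation, since $\cC$ vanishes in degree $2$. The products are given by the usual formulas with insertions of $\delta$. The sums in them are finite on each element of the source.

Let $N=R((t))/R[[t]]$, and let $\res:N\to R$ be the coefficient of $t^{-1}$. Put
$$I=(N\ot Y,\ t\ot\xi),\qquad J=(X\oplus V\ot N\ot Y,\ t\ot\xi+\beta).$$
Here $\beta:V\ot N\ot Y\to X$ is given by $\id\ot\res:V\ot N\to V=\Hom^1(Y,X)$. The evident subobjects and quotients give exact triangles in $H^0\Tw\wh\cC$:
\begin{equation}\label{tri-eq}
Y\to I\xrightarrow{\ t\ }I\to Y[1],\qquad X\to J\to V\ot I\to X[1].
\end{equation}

\begin{lem}\label{tilt-lem}
One has $\Hom^*(Y,J)=\Hom^*(I,J)=0$. The spaces $\Hom^*(I,I)$, $\Hom^*(J,I)$ and $\Hom^*(J,J)$ are concentrated in degree $0$. Furthermore, $\End(I)=R[[t]]$ and $\Hom(J,I)\simeq V^\vee((t))$ as an $R[[t]]$-module, with the projection $J\to V\ot I$ corresponding to $1\in\cH$.
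\end{lem}

\begin{proof}
All the complexes below lie in degrees $0$ and $1$. By strict unitality, only $m_2$ contributes to the differential of a multiple of $\id_Y$.

\step{1} Up to signs, the differential of $\hom(Y,J)$ is the bijection
\begin{equation}\label{res-eq}
V\ot N\to(V\ot N)\oplus V,\qquad u\mapsto(tu,\res u).
\end{equation}
The differential of $\hom(I,J)$ sends $f\in\Hom_R(N,V\ot N)$ to $(tf-ft,\res f)$. It is bijective too: by \eqref{res-eq}, any prescribed value of it determines $f(t^{-1}),f(t^{-2}),\ldots$ in turn. The differential of $\hom(I,I)$ is the map $f\mapsto tf-ft$ on $\End_R(N)$. It is surjective by the same recursion, and its kernel is $\End_{R[t]}(N)=R[[t]]$.

\step{2} The residue pairing identifies $\Hom_R(V\ot N,R)$ with $V^\vee[[t]]$. The complex $\hom(J,Y)$ then becomes
$$V^\vee\oplus V^\vee[[t]]\to V^\vee[[t]],\qquad(\varphi,\psi)\mapsto\pm\varphi+t\,\ell(\varphi)\pm t\psi,$$
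where $\ell:V^\vee\to V^\vee[[t]]$ collects the products $m_i(\varphi,v,\xi,\ldots,\xi)$ with $i\ge3$. This map is bijective. So, by \eqref{tri-eq}, $t$ acts invertibly on $\Hom^*(J,I)$.

The complex $\hom(X,I)=N\ot V^\vee$ sits in degree $0$. By Step 1 and \eqref{tri-eq}, so does $\Hom^*(J,I)$, and there is an exact sequence of $R[[t]]$-modules
\begin{equation}\label{lattice-eq}
0\to V^\vee[[t]]\to\Hom(J,I)\to\Hom(X,I)\to0 .
\end{equation}
Every element of the last term is killed by a power of $t$. Hence the middle term is $V^\vee[[t]][t^{-1}]=V^\vee((t))$.

\step{3} By Step 1, $\Hom^*(J,J)=\Hom^*(X,J)$. We have
$$\hom(X,J)=[R\oplus V\ot N\ot V^\vee\to\cL].$$
On $V\ot t^{-1}\ot V^\vee=\End(V)$ the differential is $a\mapsto\pm\tr(ga)$, so it is surjective.
\end{proof}

Let $j:\cC\to\Tw\wh\cC$ be the inclusion.

\begin{prop}\label{real-prop}
There are an admissible algebra $A$ and functors
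$$\cC\xrightarrow{\ G\ }\cD(A)\xrightarrow{\ \iota\ }\Tw\wh\cC,\qquad \iota G\simeq j,$$
with the following properties. The functor $\iota$ is quasi-fully faithful, and it identifies $\Lambda(A)$ with the category of closed morphisms of degree $0$ between the objects $J,I$ of $\wh\cC$. The functor $G$ sends $X,Y$ to $X_A,Y_A$ and induces the identity of $\cS_g$.
\end{prop}

\begin{proof}
Put $A=\End(J)$. Its right action on $\Hom(J,I)=V^\vee((t))$ is $R((t))$-linear, so it defines a homomorphism $A\to\cH$. The category $\wh\cC$ has no morphisms of negative degree. Therefore its closed morphisms of degree $0$ form an ordinary category, equal to $H^0\wh\cC$, on which all $m_i$ with $i\neq2$ vanish. This gives a strict functor $\Lambda(A)\to\wh\cC$, which is quasi-fully faithful by Lemma~\ref{tilt-lem}. Let $\iota$ be its extension to twisted complexes. By \eqref{tri-eq} we have $\iota X_A\simeq X$ and $\iota Y_A\simeq Y$. Lemma~\ref{lift-lem} provides $G$, which is quasi-fully faithful.

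On cohomology, $G$ acts on $V$ by an invertible matrix and multiplies $\xi$ by a unit. Using Lemma~\ref{change-lem} with constant $u$ and $c$, we arrange that it is the identity on $V$ and on $\xi$. It is then the identity on $V^\vee$, because the pairing of $V^\vee$ and $V$ into $R\xi$ is perfect.

Now compare $\Hom^*(X,X)$ with the cohomology of $[A\oplus\cH_+\to\cH]$. In degree $0$ we find that $A\to\cH$ is injective and $A\cap\cH_+=R$. In degree $1$ we find that the composition map $\End(V)\to\cH/(A+\cH_+)$ is onto, with kernel $g^\perp$. Thus $A$ is admissible, and $G$ is the identity on $\cL$ as well.
\end{proof}

\section{Connection with orders over curves}\label{order-sec}

\subsection{The center}

We use the central polynomials of Formanek and Razmyslov in the following form; see \cite[Sec.~13.5--13.6]{MR}. There is a multilinear noncommutative polynomial $c(x_1,\ldots,x_r)$ over $\Z$ such that, for every nonzero commutative ring $T$, its values on $\Mat_n(T)$ are scalar and not all zero.

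\begin{prop}\label{center-prop}
For any $R$ and any $A\in\Mf(R,g)$, the center of $A$ contains an element with symbol $z^d$ for every $d\ge2r$.
\end{prop}

\begin{proof}
By Lemma~\ref{micro-lem} we may assume that $A\subset\Mat_n(R((t)))$. Then the values of $c$ on $A$ are central. No prime divides all the values of $c$ on $\Mat_n(\Z)$, so $\sum_jc(x_{j1},\ldots,x_{jr})=1$ for some integer matrices $x_{ji}$. Write $d=d_1+\dots+d_r$ with all $d_i\ge2$, and choose $a_{ji}\in A$ with symbol $x_{ji}z^{d_i}$. By multilinearity, $\sum_jc(a_{j1},\ldots,a_{jr})$ has symbol $z^d$.
\end{proof}

For the rest of this section $R=k$ is a field and $n\ge2$. We recall what we need from \cite[Thm.~B, Lem.~3.1.2, Lem.~3.2.1, Prop.~3.2.2]{P}. Let $Z$ be the center of $A$. The curve $C$ is the stacky $\operatorname{Proj}$ of the Rees algebra of $Z$. It is integral and proper, and it is the union of $\Spec Z$ and a smooth point $p\simeq B\mu_d$. Here $d$ is the greatest common divisor of the degrees occurring in $\gr Z$. \emph{Proposition~\ref{center-prop} shows that $d=1$.}

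The order $\cA$ has center $\cO_C$ and satisfies
$$\cA|_p=\End(V),\qquad F_iA=H^0(C,\cA(ip)),\qquad h^0(\cA)=h^1(\cA)=1.$$
Symbols are leading coefficients at $p$, with respect to a fixed tangent vector. The category $\Perf(\cA^{op})$ is split generated by $\cA$ and the simple right module at $p$. If $g$ is invertible, there is a map $\tau:\cA\to\omega_C$ such that the pairing $\tau(ab)$ is perfect on both sides and $\tau|_p$ is a multiple of $a\mapsto\tr(ga)$.

\subsection{Local structure of spherical orders}\label{local-sec}

Assume that $k$ is algebraically closed and $g$ is invertible. Let $K=k(C)$, and let $\nu:\wt C\to C$ be the normalization. By Tsen's theorem the generic fiber of $\cA$ is $\Mat_n(K)$. We regard $\omega_C$ as a sheaf of rational differentials containing $\nu_*\omega_{\wt C}$, and write $\tau(a)=\tr(\gamma a)$. The matrix $\gamma$ is invertible, and
$$\tau(ab)=\tau(\gamma^{-1}b\gamma\,a).$$
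Since the pairing is perfect on both sides, $\gamma$ normalizes $\cA$. The numbers $e_x=-\frac1n\ord_x\det\gamma$ satisfy
\begin{equation}\label{sum-eq}
\sum_{x\in\wt C}e_x=-\deg\omega_{\wt C}.
\end{equation}

We use the following facts about orders in a matrix algebra over a complete discretely valued field with uniformizer $\pi$ \cite[\S39]{Re}. An order $\Gamma$ is hereditary if and only if it equals the left order of its radical $\fr$. In that case the $\Gamma$-lattices in the standard module form a chain $\cdots\supset L_i\supset L_{i+1}\supset\cdots$ with $L_{i+r}=\pi L_i$ for some period $r\geq 1$. For all $j\in\Z$ one has $\fr^j=\{a\mid aL_i\subset L_{i+j}\text{ for all }i\}$.

\begin{prop}\label{local-prop}
Let $x\in\wt C$ and $y=\nu(x)$. Then either $e_x\ge1$, or $e_x=1-\frac1r$ for an integer $r\geq 1$. In the second case $C$ is smooth at $y$ and $\cA_y$ is hereditary of period $r$. In particular, $\cA_y$ is Azumaya if $e_x=0$. Moreover,
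$$\nu_*\cO_{\wt C}\Bigl(-\sum_x\lfloor e_x\rfloor x\Bigr)\subset\cO_C .$$
\end{prop}

\begin{proof}
Let $O$ be the completed local ring of $\wt C$ at $x$, with uniformizer $\pi$. Start with the $O$-order $O\cdot\cA_y$, and repeatedly pass to the left order of the radical. This increasing chain of orders stabilizes at a hereditary order $\Gamma$. Each step is canonical, so $u=\gamma^{-1}d\pi$ normalizes $\Gamma$. Hence $uL_i=L_{i+s}$ for some $s$ and all $i$. From $u^rL_0=\pi^sL_0$ we get $e_x=s/r$.

The completion $\wh\cA_y$ lies in the product of the matrix algebras over the branches through $y$, and its $x$-component lies in $\Gamma$. Let $b$ be an element of this product whose $x$-component is in $\fr^{s+1-r}$ and whose other components vanish. Elements of $\fr$ have trace in $\pi O$, so
$$\tau(\wh\cA_y\,b)\subset\tr(\fr^{1-r})\,d\pi=\pi^{-1}\tr(\fr)\,d\pi\subset O\,d\pi\subset\wh\omega_{C,y}.$$
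By perfectness, $b\in\wh\cA_y$. Hence $\fr^{s+1-r}\subset\Gamma$, that is, $s\ge r-1$. If $s\geq r$, then $e_x\ge 1$.

If $s=r-1$, then $\Gamma$ is a direct factor of $\wh\cA_y$. The center $\wh\cO_{C,y}$ of $\wh\cA_y$ is local, so $\wh\cA_y=\Gamma$ and $\wh\cO_{C,y}=O$.

In all cases $\pi^{\lfloor s/r\rfloor}O\subset\fr^{s+1-r}$ consists of central elements of $\wh\cA_y$. This gives the last assertion.
\end{proof}

\begin{lem}\label{eigen-lem}
Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $g$. Then the eigenvalues of $\gamma$ are $\lambda_1\eta,\ldots,\lambda_n\eta$ for some $\eta\in\overline K\ot_K\Omega_K$.
\end{lem}

\begin{proof}
The operator $\Ad(\gamma)$ belongs to the finite-dimensional $k$-algebra $\End_{\cO_C}(\cA)$, so its eigenvalues lie in $k$. Choose a local parameter $t$ at $p$ such that $\gamma/dt$ has value $g$ at $p$. The eigenvalues of $\gamma/dt$ have the form $c_iw$, with $c_i\in k^*$ and $w\in\overline K$. The element $w$ is a unit at any place over $p$. Rescale it to have value $1$ at one such place. Then the $c_i$ are the eigenvalues of $g$, and we take $\eta=w\,dt$.
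\end{proof}

\subsection{Examples}

We keep $k$ algebraically closed. By \cite[Thm.~B]{P}, an order $\cA$ with center $\cO_C$ and $h^0(\cA)=h^1(\cA)=1$ defines an object of $\Mf$. As $p$ we may take any smooth point at which $\cA$ is Azumaya and the nonzero map $\cA\to\omega_C$ does not vanish.

\begin{ex}
In characteristic zero, all the collections in Theorem B(iii) with $m>1$ occur. Let $\mu_m$ act faithfully on a Weierstrass cubic $C'$, fixing the origin, and let $\pi:C'\to C$ be the quotient. For a general line bundle $L$ of degree $0$ put
$$\cA=\bigoplus_{\sigma\in\mu_m}\pi_*(L^{-1}\ot\sigma^*L),$$
with the crossed product multiplication. The summands with $\sigma\ne1$ are acyclic. Let $\tau$ be the projection to $\pi_*\cO_{C'}\simeq\pi_*\omega_{C'}$ followed by the trace. The pairing is perfect by duality for $\pi$, and $\det\gamma$ is the norm of the invariant differential. Elliptic curves with $m=2,3,4,6$ give the tubular types. The nodal cubic with $m=2$ gives $(\frac12,\frac12,1)$, and the cuspidal cubic gives $(1-\frac1m,1+\frac1m)$. The types with $m=1$ come from simple bundles on the three kinds of cubics.
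\end{ex}

\begin{ex}
Let $\cha k=2$. On $\PP^1$ with coordinate $x$, let $\cA\subset\Mat_2(\cO)$ consist of the matrices preserving the line spanned by $(1,c^2)$ at each $c\in\mathbb F_4$. Then $h^0(\cA)=1$. The matrix $M=\left(\begin{smallmatrix}x^2&1\\x&x^2\end{smallmatrix}\right)$ satisfies $M^2=x^4+x$ and generates the radical at these four points. Hence $\cA$ is spherical, with $\gamma=M^{-1}dx$. For $p=\infty$ we get $g=\id$, although $\gamma$ is not scalar. So $\Ad(\gamma)$ is a nontrivial automorphism of a $k$-point of the moduli stack over $\Sigma$. This also shows that the criterion ``$\cA$ is symmetric if and only if $g$ is scalar'' of \cite[Thm.~B]{P} fails in the case excluded there.
\end{ex}

\begin{ex}\label{genus2-ex}
Fix three distinct points $x_i\in\PP^1$. Consider the sections of $\Mat_3(\cO)$ whose value at $x_i$ preserves the $i$th coordinate line, with eigenvalue independent of $i$, and whose value at $x_1$ is upper triangular. These are $9$ independent conditions, and the only global sections are scalars. So $h^0=h^1=1$. The center is the structure sheaf of $\PP^1$ with the three points glued together, which has arithmetic genus $2$. Thus Theorem B(ii) does not extend to singular $g$.
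\end{ex}

\section{Filtered deformations of $\cE_g$}\label{def-sec}

In this section $k$ is algebraically closed and $n\ge2$. Let $V=V_1\oplus\dots\oplus V_s$ be the decomposition into generalized eigenspaces of $g$, with distinct eigenvalues $\mu_1,\ldots,\mu_s$.

\subsection{The condition on $S^2g$}

\begin{lem}\label{cyclic-lem}
If $g$ is singular, then $S^2g$ is not cyclic. If $g$ is invertible, then $S^2g$ is cyclic if and only if none of the following holds.
\begin{itemize}
\item[(I)] There are eigenvalues with $\alpha\alpha'=\beta\beta'$ and $\{\alpha,\alpha'\}\cap\{\beta,\beta'\}=\emptyset$.
\item[(II)] There are two different multiple eigenvalues.
\item[(III)] $\cha k=2$, and there is a multiple eigenvalue.
\item[(IV)] $\cha k\ne2$, and some $V_i$ has dimension $\ge3$ or is a two-dimensional eigenspace.
\end{itemize}
Equivalently, the products $\mu_i\mu_j$, $i\le j$, are pairwise distinct, and all $V_i$ are lines, with the possible exception of one Jordan block of size $2$ when $\cha k\ne2$.
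\end{lem}

\begin{proof}
If $gv=0$ with $v\neq 0$, then $S^2g$ kills the $n$-dimensional space $v\cdot V$. Now let $g$ be invertible. If none of (I)--(IV) holds, the summands $S^2V_i$ and $V_i\ot V_j$ of $S^2V$ are single Jordan blocks with distinct eigenvalues.

Conversely, in each case we exhibit two independent eigenvectors of $S^2g$ with the same eigenvalue. In case (I), and whenever $g$ has an eigenspace of dimension $\ge2$, products of eigenvectors of $g$ will do. Otherwise each $V_i$ has a basis with $gv_j=\mu_i(v_j+v_{j-1})$, where $v_0=0$. In case (II) take $v_1v_1'$ and $v_1v_2'-v_2v_1'$, using the two blocks. In cases (III) and (IV) take $v_1^2$ and $v_2^2-v_1v_2-2v_1v_3$, omitting the last term in characteristic $2$.
\end{proof}

\subsection{Construction of nontrivial deformations}

We put $z=t^{-1}$. Let $\rho:\End(V)\to\End(V)$ be a linear map such that, for all $x,y$,
\begin{equation}\label{RB-eq}
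x\rho(y)+\rho(x)y\in g^\perp,\qquad \rho(x)\rho(y)=\rho\bigl(x\rho(y)+\rho(x)y\bigr).
\end{equation}
Then
$$A_\rho=k+\{zx+\rho(x)\mid x\in g^\perp\}+z^2\End(V)[z]$$
is an admissible subalgebra. The second equation in \eqref{RB-eq} is the Rota--Baxter identity. The construction is a twisted associative analogue of Stolin's description of rational $r$-matrices \cite{St}; compare \cite{Ab}.

Suppose an admissible algebra $A$ lies between $q(z)\End(V)[z]$ and $\End(V)[z]$, for some polynomial $q\ne0$. The normalization of its center is $k[z]$. So an isomorphism $A\to\cE_g$ in $\Mf$ extends to an automorphism of $\End(V)\ot k(z)$ with $z\mapsto z+c$, which carries $k[z]A$ to $k[z]\cE_g$. Note that the $k[z]$-order $k[z]\cE_g$ is maximal at every point except $z=0$, where it is not.

\begin{lem}\label{nontriv-lem}
Assume that $g$ has rank $\ge2$. If $A_\rho\simeq\cE_g$ in $\Mf$, then $\rho(g^\perp)\subset k$.
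\end{lem}

\begin{proof}
The order $k[z]A_\rho$ is maximal away from $0$, so $c=0$. Invert $z^2$. The isomorphism becomes a filtered $k[z^{\pm1}]$-linear automorphism of $\End(V)[z^{\pm1}]$ which is the identity on $\gr$. It preserves $\End(V)[t]$, so it equals $\Ad(u)$ with $u\in\GL_n(k[t])$ and $u(0)=1$. In particular $\det u=1$.

The lattice $M=uV[z]\subset V[z^{\pm1}]$ is stable under $\cE_g$. Write $\End(V)[z]\cdot M=z^jV[z]$. Then $M\supset z^{j+2}V[z]$, and $M$ contains an element with lowest term $z^jv$, $v\neq0$. We have $g^\perp v=V$, since otherwise $g$ would be of the form $v\varphi$. Hence $z^{j+1}V[z]\subset M\subset z^jV[z]$. As $\det u=1$, this forces $M=V[z]$. So $u$ is constant, $u=1$, and $A_\rho=\cE_g$.
\end{proof}

\begin{prop}\label{exist-prop}
If $g\ne0$ and $S^2g$ is not cyclic, then $\Mf(k,g)$ has an object not isomorphic to $\cE_g$.
\end{prop}

\begin{proof}
\emph{Rank one.} In a suitable basis $g^\perp=\{x\mid x_{ij}=0\}$. Let $\mathfrak a$ be the space of matrices with zero $i$th row. Let $\mathfrak b$ be the space of matrices in $g^\perp$ supported in the $i$th row. Both are closed under products, and $g^\perp=\mathfrak a\oplus\mathfrak b$. So
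$$A=k+\{a\in\End(V)[z]\mid a(0)\in\mathfrak a,\ a(1)\in\mathfrak b\}$$
is admissible. The order $k[z]A$ is not maximal at either $0$ or $1$, so $A\not\simeq\cE_g$.

In the remaining cases we construct a nonzero solution of \eqref{RB-eq} of the form $\rho(x)=\sum_i\tr(a_ix)b_i$, where all $a_i,b_i$ lie in one linear space of matrices. This space will contain no invertible matrix, and it will not contain $g$. Then $\rho(g^\perp)\not\subset k$, and Lemma~\ref{nontriv-lem} applies.

\emph{Singular $g$ of rank $\ge2$.} Choose nonzero $v,\varphi,\psi$ with $gv=0$, $\varphi g=0$ and $\psi(v)=0$. Put $\rho(x)=\psi(xv)\,v\varphi$. The first condition in \eqref{RB-eq} holds because $g\rho(x)=\rho(x)g=0$. Both sides of the second equal $\varphi(v)\psi(xv)\psi(yv)\,v\varphi$. The linear space is $vV^\vee$.

From now on $g$ is invertible, and we go through the cases of Lemma~\ref{cyclic-lem}. For a multiple eigenvalue there are a right eigenvector $v$ and a left eigenvector $\varphi$ with $\varphi(v)=0$.

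\emph{Cases (I) and (II).} In case (II), let $\alpha=\beta$ and $\alpha'=\beta'$ be the two multiple eigenvalues. In both cases choose eigenvectors
$$gv=\alpha v,\quad gv'=\alpha'v',\quad\varphi g=\beta\varphi,\quad\varphi'g=\beta'\varphi'$$
such that $\varphi$ and $\varphi'$ vanish on $v$ and $v'$. Put $a=v\varphi$, $b=v'\varphi'$ and
$$\rho(x)=\alpha'\tr(bx)\,a-\beta\tr(ax)\,b.$$
All products of two elements from $\{a,b\}$ vanish. So both sides of the Rota--Baxter identity are zero, and the span of $a,b$ consists of nilpotent matrices. Also
$$\tr\bigl(g(x\rho(y)+\rho(x)y)\bigr)=(\alpha\alpha'-\beta\beta')\tr(bx)\tr(ay)=0.$$
If $a$ and $b$ are independent, then $\rho\ne0$. If they are proportional, we are in case (I), and $\rho\ne0$ because $\alpha'\neq\beta$.

\emph{Case (III).} Take $v,\varphi$ as above for a multiple eigenvalue $\alpha$. Put $a=v\varphi$ and $\rho(x)=\tr(ax)a$. Again $a^2=0$, and the trace to be checked is $2\alpha\tr(ax)\tr(ay)=0$.

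\emph{Case (IV).} Let $\alpha=\mu_i$. There are an eigenvector $v\in V_i$ and independent $\varphi,\psi\in V_i^\vee$ with
$$\varphi g=\alpha\varphi,\qquad\psi g=\alpha\psi+\kappa\varphi,\qquad\varphi(v)=0,\qquad\kappa\psi(v)=0$$
for some $\kappa\in k$. Indeed, for a two-dimensional eigenspace $\kappa=0$. If $\dim V_i\ge3$, choose $\varphi,\psi$ in the annihilator of $v$, which is $g$-invariant. Put $c=-\kappa/(2\alpha)$, $P_x=\varphi(xv)$, $Q_x=\psi(xv)$ and
$$\rho(x)=P_x\,v\psi+(cP_x-Q_x)\,v\varphi .$$
Direct calculation gives
\begin{align*}
\tr\bigl(g(x\rho(y)+\rho(x)y)\bigr)&=(2c\alpha+\kappa)P_xP_y=0,\\
\rho(x)\rho(y)-\rho\bigl(x\rho(y)+\rho(x)y\bigr)&=c\,\psi(v)P_xP_y\,v\varphi=0.
\end{align*}
The linear space is again $vV^\vee$.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{rigid-prop}
If $S^2g$ is cyclic, then every object $A$ of $\Mf(k,g)$ is isomorphic to $\cE_g$.
\end{prop}

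\begin{proof}
By Lemma~\ref{cyclic-lem}, $g$ is invertible and the products $\mu_i\mu_j$, $i\le j$, are distinct. In a suitable basis, either $g$ is diagonal, or we are in the \emph{Jordan case}: $\cha k\neq2$, the first two basis vectors span $V_1$, and $g$ equals $\mu_1(1+e_{12})$ on $V_1$ and is diagonal elsewhere. Let $\lambda_1,\ldots,\lambda_n$ be the diagonal entries of $g$, and put $\fm=\bigoplus_i\End(V_i)$. We use the notation of Section~\ref{local-sec}, and omit $\nu_*$.

\step{1} \emph{We make $\gamma$ constant up to a scalar differential.}
The multiplicities of the eigenvalues $\mu_i\eta$ of $\gamma$ are invertible in $k$, so $\eta$ is separable over $K$. A Galois conjugate of $\eta$ has the form $\zeta\eta$, where multiplication by $\zeta\in k^*$ permutes the $\mu_i$. The relation $\mu_1\cdot\zeta^2\mu_1=(\zeta\mu_1)^2$ forces $\zeta=1$. So $\eta\in\Omega_K$.

Identify $\cA_p$ with $\End(V)\ot\cO_{C,p}$, lifting the given identification of the fiber. The matrix $\gamma/\eta$ has value $g$ at $p$, and it has the same characteristic polynomial as $g$. Let $v$ be a cyclic vector of $g$. The matrix sending $g^jv$ to $(\gamma/\eta)^jv$, $0\le j<n$, has value $1$ at $p$ and conjugates $g$ to $\gamma/\eta$. So we may assume that
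$$\cA\subset\End(V)\ot K,\qquad\cA_p=\End(V)\ot\cO_{C,p},\qquad\gamma=g\eta .$$
We remain free to conjugate by matrices that commute with $g$ and have value $1$ at $p$.

Now $\Ad(g)$ preserves $\cA$. The ratios $\mu_i/\mu_j$, $i\ne j$, are distinct and different from $1$. So the decomposition into generalized eigenspaces reads
$$\cA=\cA_0\oplus\bigoplus_{i\ne j}\cA_{ij},\qquad \cA_0\subset\fm\ot K,\quad\cA_{ij}\subset\Hom(V_j,V_i)\ot K.$$
The sheaf $\cA_0$ is self-dual and has $h^0=1$, so it has $h^1=1$. Hence all $\cA_{ij}$ are acyclic. Put $A_0=H^0(C\setminus p,\cA_0)$. Then $\gr A_0=\cE_g\cap\fm[z]$. In the Jordan case $D=\ad(e_{12})$ preserves $\cA_0$, since on $\fm$ it equals $(\Ad(g)-1)-\frac12(\Ad(g)-1)^2$.

\step{2} \emph{The sheaf of diagonal entries.}
Let $\cB\subset\cA_0$ be the subsheaf of upper triangular matrices, and $\cN\subset\cB$ the subsheaf of strictly upper triangular ones. Put $\cQ=\cB/\cN\subset K^n$. In the diagonal case $\cQ=\cA_0$. The subsheaves $\cN$ and $\cB$ are saturated, and each is the orthogonal complement of the other. Duality into $\omega_C$ is exact on torsion-free sheaves. So $\cA_0/\cB$ is dual to $\cN$, and $\cQ$ is self-dual for the pairing $\sum_i\lambda_ia_ib_i\,\eta$. In particular $\chi(\cQ)=0$.

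We claim that $h^0(\cQ)=1$. The algebra $H^0(\cQ)\subset k^n$ is spanned by idempotents, and only the Jordan case needs an argument. There $D$ induces the map $\cQ\to\cN$, $a\mapsto(a_2-a_1)e_{12}$, and $H^0(\cN)=0$. So an idempotent $\epsilon\in H^0(\cQ)$ is central in $\fm$. Locally it lifts to a section $b=\epsilon+fe_{12}$ of $\cB$, and $3b^2-2b^3=\epsilon$. Hence $\epsilon\in H^0(\cA)=k$, as claimed.

\step{3} \emph{The differential $\eta$ has one double pole.}
We have $e_x=-\ord_x\eta$. By Proposition~\ref{local-prop}, $\eta$ has no zeros on $\wt C$. Let $\Delta$ be its polar divisor. Integrality and self-duality give
$$\cO_{\wt C}(-\Delta)^n\subset\cQ\subset\cO_{\wt C}^n.$$
As $h^0(\cQ)=1<n$, we have $\Delta\neq0$. Thus $\wt C=\PP^1$ and $\deg\Delta=2$. Since $\chi(\cQ)=0$, the sheaf $\cQ$ is the preimage of an $n$-dimensional subalgebra $B\subset H^0(\cO_\Delta)^n$. For $a\in B$, the residues of $\sum_i\lambda_ia_i\eta$ along $\Delta$ add up to zero.

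Suppose that $\Delta=x+x'$ with $x\ne x'$. Then $B$ consists of the functions on $\{1,\ldots,n\}\times\{x,x'\}$ that are constant on the parts of some partition into $n$ parts. Give $(i,x)$ the weight $\lambda_i$ and $(i,x')$ the weight $-\lambda_i$. Each part has total weight zero. So each part has exactly two elements, and their indices satisfy $\lambda_i^2=\lambda_j^2$. This implies $\lambda_i=\lambda_j$. Hence the projector onto $V_1$ is a global section of $\cQ$, and $V=V_1$.

We are therefore in the Jordan case with $n=2$. By the weight condition and $h^0(\cQ)=1$, the parts are $\{(1,x),(2,x')\}$ and $\{(2,x),(1,x')\}$. Each coordinate maps $\cQ$ onto $\cO_{\PP^1}$. So the sheaf $\cN^-=\cA_0/\cB\subset K$ of $(2,1)$-entries is a line bundle on $\PP^1$. The operator $D$ induces the map $\cN^-\to\cQ$, $f\mapsto(f,-f)$. Thus $\cN^-\subset\cO_{\PP^1}$, and its image in $\cO_\Delta$ is an ideal on which $f(x)=-f(x')$. This ideal is zero, so $\deg\cN^-\le-2$. But $h^1(\cN^-)=h^0(\cN)=0$, a contradiction.

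Hence $\Delta=2q$, where $q\ne p$. Choose the coordinate $z$ on $\PP^1$ with $z(q)=0$ and $z(p)=\infty$, such that $t=z^{-1}$ is compatible with the tangent vector at $p$. Then $\eta$ is a multiple of $dz/z^2$. An idempotent of $B\subset(k[z]/z^2)^n$ is a global section of $\cQ$, so $B$ is local. By the residue condition and a count of dimensions,
\begin{equation}\label{B-eq}
B=k\oplus\Bigl\{zc\Bigm| c\in k^n,\ \sum_i\lambda_ic_i=0\Bigr\}.
\end{equation}

\step{4} \emph{After a conjugation, $A_0=\cE_g\cap\fm[z]$.}
In the diagonal case this is \eqref{B-eq}. In the Jordan case put
$$e=e_{11}+e_{22},\qquad h=e_{11}-e_{22},\qquad x_0=e_{21}-\tfrac12e\in g^\perp.$$
Applying $D$ and using \eqref{B-eq}, we see that the $(2,1)$-entry of any element of $A_0$ lies in $zk[z]$. So an element of $F_1A_0$ with symbol $x_0z$ has the form
$$U=ze_{21}+yh+we_{12}+\zeta,$$
where $\zeta$ is central in $\fm\ot K$, and $y$, $w$, $\zeta+\frac12ze$ are regular at $p$. Since $U$ is integral over $k[z]$, both $\zeta$ and $y^2+wz$ are polynomials in $z$. They have degree $\le1$.

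Conjugation by $1+fe_{12}$, with $f\in t\cO_{C,p}$, adds $fz$ to $y$ and preserves these two polynomials. So we can make $y$ a constant whose square is the constant term of $y^2+wz$. Then $w$ is constant too. After subtracting a scalar from $U$ we have
$$U=zx_0+b,\qquad b=yh+we_{12}+b',$$
where $y,w\in k$ and $b'$ is a constant diagonal matrix vanishing on $V_1$. The space $F_1A_0$ also contains
$$H=D(U)=zh-2ye_{12}\qquad\text{and}\qquad D(H)=-2ze_{12}.$$

Let $c\in g^\perp$ be central in $\fm$. By \eqref{B-eq}, the symbol $cz$ has a lift $W_c=zc+u_ce_{12}\in F_1A_0$, with $u_c$ regular at $p$. We have $[W_c,U]=u_cH$. So $(u_c-u_c(p))H\in F_0A=k$, and $u_c$ is constant.

The symbols of $U$, $H$, $ze_{12}$ and the $W_c$ generate $\cE_g\cap\fm[z]$. Indeed, products of two of the matrices $x_0,h,e_{12}$ span $\End(V_1)$, and the powers of $e_{jj}-\frac{\lambda_j}{2\mu_1}e$, $j\ge3$, supply the rest. Hence $A_0\subset\fm[z]$. By self-duality, $z^2\fm[z]\subset A_0$. Therefore
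$$U^2-z^2x_0^2=z(we-yh-we_{12})+b^2\ \in\ F_1A .$$
Its symbol lies in $g^\perp z$, which gives $2\mu_1w=0$. So $w=0$. Adding $yH$, we get
$$y^2e+b'^2-2y^2e_{12}\in F_0A=k.$$
Thus $y=0$ and $b'=0$. Finally, $UW_c-z^2x_0c=zu_cx_0e_{12}$ lies in $F_1A$, and $\tr(gx_0e_{12})=\mu_1$. So $u_c=0$. All our generators are now homogeneous, which proves the claim.

\step{5} \emph{The off-diagonal blocks.}
If $s=1$ we are done, so let $s\ge2$. On $\PP^1\setminus q=\Spec k[t]$ all $e_x$ vanish. By Proposition~\ref{local-prop}, $\cA$ is a maximal order there, and it contains $\fm\ot\cO$. So it is the endomorphism ring of a lattice $\bigoplus_if_iV_i[t]$ with $f_i\in K^*$. By the form of $\cA_p$, we can choose $f_i(p)=1$. Conjugating by the central element $(f_i)$ of $\fm\ot K$, we arrange that $\cA=\End(V)\ot\cO$ away from $q$.

As $s\ge2$, the projection of $A_0$ to each block is $k+z\End(V_i)[z]$. So $\cA_{ij}$ is a vector bundle on $\PP^1$, and its stalk at $q$ is stable under $z\End(V_i)$ and $z\End(V_j)$. One of $V_i,V_j$ is a line. Hence, for some integer $l$,
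$$\Hom(V_j,V_i)\ot\cO(-(l+1)q)\subset\cA_{ij}\subset\Hom(V_j,V_i)\ot\cO(-lq).$$
The rank of $\cA_{ij}$ is $1$ or $2$, and $\chi(\cA_{ij})=0$. In rank $2$ a strictly intermediate bundle has odd degree, so this is impossible. It follows that $\cA_{ij}=\Hom(V_j,V_i)\ot\cO(-q)$. Together with Step 4 this gives $A=\cE_g$.
\end{proof}

\section{Proofs of the main results}\label{proof-sec}

\subsection{Proof of Theorem A}

By Proposition~\ref{stack-prop}, it is enough to prove (i).

\step{1} \emph{$\Phi$ is a functor, compatible with base change.}
A gauge equivalence takes a tower to a tower, so it induces a morphism in $\Mf(R,g)$. An isomorphism between two gauge equivalences can be rescaled to be the identity on $X$. By the uniqueness of isomorphisms of towers, the two induce the same morphism.

The base change of a tower is a tower. For $i\ge1$, the complex $\hom(X,X_i)$ has two terms, both finitely generated and projective. Its differential is onto by Proposition~\ref{real-prop}, since $A+t^{-i}\cH_+=\cH$. So its kernel commutes with base change.

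\step{2} \emph{$\Phi$ is essentially surjective and full.}
Essential surjectivity follows from Lemma~\ref{micro-lem} and \eqref{PhiCA-eq}.

For the rest of the proof we describe $\Phi$ in terms of $J$. Since $\Hom^*(Y,J)=0$, the map $X\to J$ extends uniquely to maps $X_i\to J$. Composition with them gives a map
\begin{equation}\label{PhiJ-eq}
\Phi(\cC)\to\Hom(X,J)=\End(J).
\end{equation}
Computing in $\cD(A)$, we see that this is the isomorphism $\Phi(\cC)\simeq A$ given by \eqref{tower-eq}.

Now let $G_i:\cC_i\to\cD(A_i)$, $i=1,2$, be as in Proposition~\ref{real-prop}, and let $\theta:A_1\to A_2$ be a morphism in $\Mf$. By Lemmas~\ref{micro-lem} and~\ref{change-lem}, it extends to an isomorphism $\theta_*:\cD(A_1)\to\cD(A_2)$. This isomorphism preserves the two distinguished objects up to isomorphism and induces the identity of $\cS_g$. Lemma~\ref{lift-lem} gives $f:\cC_1\to\cC_2$ with $G_2f\simeq\theta_*G_1$ and $f_1=\id$. By \eqref{PhiJ-eq}, $\Phi(f)=\theta$.

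\step{3} \emph{$\Phi$ is faithful.}
Let $f$ be a gauge automorphism of $\cC$ with $\Phi(f)=\id$. We use $A$, $G$ and $\iota$ from Proposition~\ref{real-prop}. The functor $f$ extends to an automorphism $\wh f$ of $\wh\cC$, which replaces $\delta$ by $\sum_if_i(\delta,\ldots,\delta)$. We have
$$\wh f(I)=(N\ot Y,\ t'\ot\xi)\qquad\text{for some } t'\in t+t^2R[[t]].$$
The automorphism of $N$ sending $t'^{-i}$ to $t^{-i}$ gives an isomorphism $\wh f(I)\simeq I$, compatible with the maps from $Y$. Both $J$ and $\wh f(J)$ are then extensions of $V\ot I$ by $X$, and $\Hom^*(I,-)$ vanishes on both. So there is a unique isomorphism $\wh f(J)\simeq J$ compatible with the maps from $X$.

The higher components of $\wh f$ vanish on morphisms of degree $0$, for degree reasons. So these two isomorphisms define an automorphism $\vartheta$ of the ordinary category $\Lambda(A)$, with $\wh f\iota\simeq\iota\vartheta$. By \eqref{PhiJ-eq}, $\vartheta$ is the identity on $A$. It preserves the submodules
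$$tR[[t]]=\ker\bigl(\End(I)\to\Hom(Y,I)\bigr),\qquad V^\vee[[t]]=\ker\bigl(\Hom(J,I)\to\Hom(X,I)\bigr);$$
see \eqref{tri-eq} and \eqref{lattice-eq}. Hence $\vartheta$ acts on $V^\vee((t))$ by a bijection that preserves the $t$-adic filtration and commutes with $A$.

If $a\in A$ has symbol $z^2$, then $A$ and $a^{-1}$ generate a dense subalgebra of $\cH$. So this bijection commutes with $\cH$, and it is multiplication by a scalar $c\in R((t))$. Since it preserves $V^\vee[[t]]$, we have $c\in R[[t]]^*$. It follows that $\vartheta$ is the identity on $\End(I)$. Thus $\vartheta$ is conjugation by the automorphism $c$ of $I$, and $\vartheta\simeq\id$. Passing to twisted complexes, we get
$$jf=\wh fj\simeq\wh f\iota G\simeq\iota G\simeq j .$$
As $j$ is the inclusion of a full subcategory, $f\simeq\id$.\qed

\subsection{Proof of Theorem B}

(i) We saw after Proposition~\ref{center-prop} that $d=1$. Choose a formal parameter $t$ at $p$ compatible with the tangent vector, and an isomorphism $\wh\cA_p\simeq\cH_+$ lifting $\cA|_p=\End(V)$. This makes $A=\Phi(\cC)$ an admissible subalgebra of $\cH$. Consider the quasicoherent right $\cA$-modules
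$$J=\bigcup_i\cA(ip),\qquad I=V^\vee((t))/V^\vee[[t]].$$
The first is a direct image from the affine curve $C\setminus p$. The second is the injective hull of the simple module $V^\vee$ at $p$. Hence there are no higher Ext groups among them, and their morphisms form $\Lambda(A)$. So $\cD(A)$ embeds quasi-fully faithfully in the dg derived category of right $\cA$-modules. The complexes $X_A$ and $Y_A$ become resolutions of $\cA$ and of the simple module, and these split generate $\Perf(\cA^{op})$. Finally, $\cC\simeq\cC_A$ by Theorem A and \eqref{PhiCA-eq}.

\medskip\noindent
(iii) By Proposition~\ref{local-prop}, all $e_x$ are nonnegative. So \eqref{sum-eq} shows that $\wt C$ has genus $\le1$. In genus $1$ all $e_x$ vanish, so $C$ is smooth and $\cA$ is Azumaya. Being generically split, $\cA$ is then the endomorphism sheaf of a bundle, which is simple because $h^0(\cA)=1$.

In genus $0$ the nonzero $e_x$ add up to $2$. Each of them is either $\ge1$ or of the form $1-\frac1r$ with $r\ge2$. If none is $\ge1$, the equation $\sum(1-\frac1{r_i})=2$ gives the four tubular types. If two are $\ge1$, we get $(1,1)$. If exactly one is $\ge1$, the others add up to at most $1$, which gives the remaining three cases.

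By Lemma~\ref{eigen-lem}, $\det\gamma=\det(g)\eta^n$. Suppose the $j$th elementary symmetric function of the $\lambda_i$ is nonzero. Then $\eta^j$ is defined over $K$, so $je_x=-\ord_x(\eta^j)$ is an integer for all $x$. Thus $m$ divides $j$. This applies in particular to $j=n$, and the assertion about the characteristic polynomial follows.

\medskip\noindent
(ii) The formation of $C$ commutes with extension of $k$. So $C$ is geometrically integral, and it has the smooth rational point $p$. It suffices to bound $h^1(\cO_C)$ over $\overline k$. The elliptic case is clear. Otherwise, by Proposition~\ref{local-prop}, $\cO_C$ contains $\nu_*\cO_{\PP^1}(-D)$ with $\deg D\le2$, and the quotient is torsion. Hence
$$h^1(\cO_C)\le h^1(\cO_{\PP^1}(-D))\le1.$$
If $\tr(g)\ne0$, then $\tau(1)$ is a nonzero section of $\omega_C$, so equality holds.\qed

\subsection{Proof of Theorem C}

By Theorem A, all minimal $A_\infty$-structures on $\cS_g$ are gauge equivalent to the trivial one if and only if $\Mf(k,g)$ has a single isomorphism class. By Propositions~\ref{exist-prop} and~\ref{rigid-prop}, this happens if and only if $S^2g$ is cyclic.\qed

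\end{document}
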